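\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{The least transcendence degree of a field generated by exponentials of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Satz}{}[section]
\newcommand{\satz}[1]{\vspace{2mm} \begin{Satz}{\bf #1}}
\newcommand{\proof}{\vspace{4mm} {\sc Proof}\hspace{0.2cm}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\td}{\operatorname{trdeg}}

\begin{document}
\parindent0mm
\parskip1.5mm
\maketitle

\begin{abstract}
For $m\ge n\ge2$, take $\Q$-linearly independent complex numbers $\theta_1,\ldots,\theta_m$ and $\Q$-linearly independent complex numbers $\kappa_1,\ldots,\kappa_n$. Let $T$ be the transcendence degree of the $mn$ numbers $\exp(\theta_i\kappa_j)$. We show that the possible values of $T$ are exactly the integers from
\[ \min_{f\ge n}\,(f-1)\lceil m/f\rceil \]
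to $mn$. In particular $T\ge m-m/n$, with no Diophantine hypothesis. We also find the exact minimum when $\theta$, or $\theta$ and $\kappa$, are adjoined, and when both tuples have a transcendental ratio. These lower bounds use Schanuel's conjecture, a proof of which OpenAI announced in December 2026. The new ingredient is an unconditional sharp inequality for products of subspaces of a field.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite set $S\subset\C$ put $T(S)=\td_\Q\Q(S)$. Throughout, $m,n\ge2$, each of the tuples $\theta=(\theta_1,\ldots,\theta_m)$ and $\kappa=(\kappa_1,\ldots,\kappa_n)$ is linearly independent over $\Q$, and
\[ \Theta=\{\exp(\theta_i\kappa_j)\mid i\le m,\ j\le n\}. \]

Building on \cite{Ph}, Diaz \cite{Di} proved $T(\Theta)\ge[\frac{mn}{m+n}]$ for $mn>m+n$, provided both tuples satisfy a measure of linear independence; see \cite{LN}, chapter 14. For real tuples and without that proviso, Massold (\cite{Ma}, Theorem II.2 and its Corollary) obtained
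\[ T(\Theta)\ge\Big[\sqrt{(\min(m,n)+1)/2}\Big], \]
and he derived the bound $\frac{mn}{m+n}-1$ from a form of the Zilber--Pink conjecture. All these bounds stay below $\min(m,n)$. This paper finds the optimal bound, starting from the following statement.

\satz{Schanuel's inequality (\cite{OA}, Theorem 1.1)} \label{schanuel}
If $z_1,\ldots,z_r\in\C$ are linearly independent over $\Q$, then
$T(z_1,\ldots,z_r,e^{z_1},\ldots,e^{z_r})\ge r$.
\end{Satz}

OpenAI announced a proof, together with a formalization in Lean, on 12 December 2026. I rely on the accounts in \cite{La}, Remark 1, and \cite{Fe}, Theorem 9.1. I have not checked that proof, and as far as I know it has not been refereed. Theorem II and its corollary depend on it. Theorem I does not.

Schanuel's inequality bounds $T(\Theta)$ from below by the linear dimension of the products $\theta_i\kappa_j$ minus their transcendence degree. The dimension can be as small as $\max(m,n)$, and the transcendence degree as large as $m+n-1$. The problem is to find the exact trade-off between the two.

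\satz{Definition}
\begin{enumerate}
\item
Let $k\subset L$ be fields, and $W\subset L$ a nonzero $k$-subspace of finite dimension. Let $R(W)$ be the field generated over $k$ by the quotients of nonzero elements of $W$, and put
\[ d(W)=\td_kR(W),\qquad \delta(W)=\dim_kW-d(W)-1. \]
We say that $W$ has algebraic ratios if $d(W)=0$. For two subspaces $U,V$, the span of the products $uv$ is written $UV$.
\item
With all variables ranging over the positive integers,
\begin{align*}
\tau(m,n)&=\min\{q(f-1)\mid f\ge n,\ qf\ge m\},\\
\sigma(m,n)&=\min\{h(a+b-1)-2\mid a,b\ge2,\ ha\ge m,\ hb\ge n\}.
\end{align*}
\end{enumerate}
\end{Satz}

Thus $\tau(m,n)=\min_{f\ge n}(f-1)\lceil m/f\rceil$. We have
\begin{equation}\label{tau}
\max(m-m/n,\ n-1)\le\tau(m,n)\le\max(m,n)-1,
\end{equation}
\begin{equation}\label{sigma}
\max(m,n)-1\le\max(m+n/2,\ n+m/2)-2\le\sigma(m,n)\le m+n-3.
\end{equation}
The upper bounds come from $q=1$ and $h=1$. The lower bounds come from $q(f-1)=qf(1-1/f)$ and $h(a+b-1)\ge ha+hb/2$.

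\satz{Theorem I}
Let $k\subset L$ be fields of characteristic zero, and let $U,V\subset L$ be $k$-subspaces of dimensions $m,n\ge2$.
\begin{enumerate}
\item If $V$ has algebraic ratios, then $\delta(UV)\ge\tau(m,n)$.
\item If neither $U$ nor $V$ has algebraic ratios, then $\delta(UV)\ge\sigma(m,n)$.
\item If $m\ge n$, then in all cases $\delta(UV)\ge\tau(m,n)$.
\end{enumerate}
For $k=\Q$ and $L=\R$, each bound is attained for all $m,n$ to which it applies.
\end{Satz}

\satz{Theorem II (using \ref{schanuel})}
Let $\theta\in\C^m$ and $\kappa\in\C^n$ be as above.
\begin{enumerate}
\item If $m\ge n$, then
\[ T(\Theta)\ge\tau(m,n). \]
Every integer from $\tau(m,n)$ to $mn$ is the value of $T(\Theta)$ for some real $\theta,\kappa$.
\item $T(\theta\cup\Theta)\ge\tau(n,m)$ and $T(\theta\cup\kappa\cup\Theta)\ge\max(m,n)$.
\item If some $\theta_i/\theta_1$ and some $\kappa_j/\kappa_1$ are transcendental, then $T(\Theta)\ge\sigma(m,n)$.
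\item If $T(\Theta)\le m-e$ for an integer $e\ge2$, then $F=\Q(\kappa_2/\kappa_1,\ldots,\kappa_n/\kappa_1)$ is a number field, and the $\Q$-span of $\theta$ contains an $F$-vector space of dimension $e$.
\end{enumerate}
The bounds in parts 2 and 3 are attained by real tuples for all $m,n$.
\end{Satz}

If $n$ divides $m$, then $\tau(m,n)=m-m/n$. In general the rounding matters, as the last column of this table shows.
\[
\begin{array}{l|cccc}
(m,n)&(100,100)&(100,2)&(12,5)&(7,3)\\ \hline
\text{Massold}&7&1&1&1\\
\text{Diaz, under his hypothesis}&50&1&3&2\\
\tau(m,n)&99&50&10&6
\end{array}
\]

Theorem II.1 cannot be had without a deep input. For $m=n=2$ it is the four exponentials conjecture. For $\alpha\ne0,1$ algebraic, $\beta$ algebraic of degree $m=n$, $\theta_i=\beta^{i-1}\log\alpha$ and $\kappa_j=\beta^{j-1}$, it is Gelfond's conjecture on $\alpha^\beta,\ldots,\alpha^{\beta^{n-1}}$.

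\satz{Corollary (using \ref{schanuel})}
\begin{enumerate}
\item If $m\ge n$, then $T(\Theta)\ge m-\frac mn\ge\frac{mn}{m+n}$.
\item If $m\ge3$ and some $\theta_i/\theta_1$ is transcendental, then $T(\Theta)\ge n$.
\end{enumerate}
\end{Satz}

\proof
1. Use Theorem II.1, (\ref{tau}) and $(n-1)(m+n)\ge n^2$.

2. If some $\kappa_j/\kappa_1$ is transcendental, Theorem II.3 and (\ref{sigma}) give $T(\Theta)\ge n-\frac12$. Otherwise Lemma \ref{flag} applies to the spans of $\theta$ and $\kappa$ with $s\ge2$. Together with (\ref{lower}) below it gives $T(\Theta)\ge2(n-1)\ge n$.

\vspace{2mm}

Part 1 contains Conjecture 1.3.3 of \cite{Ma}. For real tuples and $m\ge3$, part 2 gives the conclusion of Conjecture 1.3.2 there from a much weaker hypothesis on $\theta$: by Liouville's inequality, a real tuple that is special in the sense of that paper has a transcendental ratio. Theorem II.1 of \cite{Ma}, which concerns the exponentials of a single tuple, is not improved here.

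The closest earlier results known to me are the following. For $n=2$ and $\kappa_2/\kappa_1$ transcendental, the estimate $T(\Theta)\ge m-1$ is a known consequence of Schanuel's conjecture (see \cite{Wa}). Bays, Kirby and Wilkie \cite{BKW} proved an unconditional estimate of this kind for exponentially transcendental ratios. Over an algebraically closed field $k$, the inequality $\delta(UV)\ge m+n-3$ is a case of Eisenbud's results on 1-generic matrices \cite{Ei}. The least value of $\dim UV$, without the term $d(UV)$, was found by Eliahou, Kervaire and Lecouvey \cite{EKL}. Like them, we use the linear version of Kneser's addition theorem.

\satz{Proposition} \label{kneser}
Let $k\subset L$ have characteristic zero, let $A,B\subset L$ be nonzero $k$-subspaces of finite dimension, and let $H=\{x\in L\mid xAB\subset AB\}$ be the stabilizer of $AB$. Then $H$ is a finite field extension of $k$, and
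\[ \dim_kAB\ge\dim_kHA+\dim_kHB-[H:k]. \]
\end{Satz}

\proof
This is the theorem of Hou, Leung and Xiang \cite{HLX}, applied to $HA$ and $HB$, whose product is $AB$.

\section{Algebraic ratios}

In this section and the next, $k,L,U,V$ are as in Theorem I, and dimensions are over $k$ unless indicated. Multiplying $U$ or $V$ by an element of $L^*$ changes neither the ratio fields nor $\delta(UV)$.

Assume here that $V$ has algebraic ratios, and scale it so that $1\in V$. Then $F=R(V)=k(V)$ has finite degree $f\ge n$ over $k$. Put $s=\dim_FFU$.

\satz{Lemma} \label{flag}
We have $\delta(UV)\ge\dim UV-s$. Moreover, there are $k$-subspaces $U_1,\ldots,U_s\subset F$, each containing $1$, such that
\[ \sum_{i=1}^s\dim U_i=m\quad\mbox{and}\quad\delta(UV)\ge\sum_{i=1}^s(\dim U_iV-1). \]
\end{Satz}

\proof
Choose an $F$-basis $e_1,\ldots,e_s$ of $FU$ inside $U$. Since $UV\subset FU$, the field $R(UV)$ lies in $F(e_2/e_1,\ldots,e_s/e_1)$. Hence $d(UV)\le s-1$, which is the first claim.

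Let $E_i=Fe_1+\cdots+Fe_i$, let $p_i:E_i\to F$ be the coefficient of $e_i$, and put $U_i=p_i(U\cap E_i)$. Then $1\in U_i$. The $U_i$ are the successive quotients of the filtration $U\cap E_i$ of $U$, so their dimensions add up to $m$. As $p_i$ is $F$-linear, $p_i(UV\cap E_i)$ contains $U_iV$. Therefore $\dim UV\ge\sum_i\dim U_iV$.

\satz{Proposition} \label{alg}
If $V$ has algebraic ratios, then $\delta(UV)\ge\tau(m,n)$.
\end{Satz}

\proof
Call an index $i$ full if $U_iV=F$. Let $q$ be the number of full indices, and $I$ the set of the others. If $I$ is empty, then $qf\ge m$, and Lemma \ref{flag} gives $\delta(UV)\ge q(f-1)\ge\tau(m,n)$. So assume that $I$ is not empty.

For $i\in I$, let $H_i$ be the stabilizer of $U_iV$. It is a subfield of $F$, because $1\in U_iV\subset F$. Put
\[ h_i=[H_i:k],\qquad m_i=\dim H_iU_i,\qquad n_i=\dim H_iV. \]
Then $h_i$ divides $f$, $m_i$ and $n_i$, and $n\le n_i\le f$. If $V$ were contained in $H_i$, we would have $H_i=F$, and $i$ would be full. Hence $H_iV$ strictly contains $H_i$, so $n_i\ge2h_i$ and
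\begin{equation}\label{waste}
n_i-h_i-1\ge n/2-1\ge0.
\end{equation}

Let $M=qf+\sum_{i\in I}m_i$. Then $M\ge m$ and $M>qf$. Lemma \ref{flag} and Proposition \ref{kneser} give
\[ \delta(UV)\ge q(f-1)+\sum_{i\in I}(m_i+n_i-h_i-1)=M-q+\sum_{i\in I}(n_i-h_i-1). \]
If $I=\{i\}$, set $(g,h)=(n_i,h_i)$. If $I$ has at least two elements, set $(g,h)=(n,1)$. In both cases $n\le g\le f$, and $h$ divides $g$ and $M$. Using (\ref{waste}) in the second case, we also have
\[ \delta(UV)\ge M-q+g-h-1. \]

Now let $r=\lceil M/g\rceil$. The integer $rg-M$ is a multiple of $h$ smaller than $g$, so $rg\le M+g-h$. From $M>qf\ge qg$ we get $r\ge q+1$. As $g\ge n$ and $rg\ge m$, it follows that
\[ \tau(m,n)\le r(g-1)\le M+g-h-q-1\le\delta(UV). \]

\satz{Proposition} \label{stab}
Suppose $V$ has algebraic ratios. Let $U_0$ be the largest $F$-vector space contained in $U$, and $s_0=\dim_FU_0$. Then $\delta(UV)\ge m-s_0$.
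\end{Satz}

\proof
There are only finitely many fields strictly contained in $F$ and containing $k$, and none of them contains $V$. Since $k$ is infinite, some $\beta\in V$ generates $F$. Put $U'=\{u\in U\mid\beta u\in U\}$ and $c=m-\dim U'$. As $U\cap\beta U=\beta U'$,
\[ \dim UV\ge\dim(U+\beta U)=m+c. \]

Consider the map
\[ \varphi:U'\otimes_kF\to U\otimes_kF,\qquad u\otimes a\mapsto\beta u\otimes a-u\otimes\beta a, \]
which is $F$-linear in the second factor. Its image lies in the kernel of the multiplication map $U\otimes_kF\to FU$. Hence $s\le c+\dim_F\ker\varphi$.

Write $\beta^f=\sum_{i<f}c_i\beta^i$ with $c_i\in k$. An element $x=\sum_{i<f}u_i\otimes\beta^i$ lies in $\ker\varphi$ exactly if
\[ \beta u_i=u_{i-1}+c_iu_{f-1}\qquad(0\le i<f,\ u_{-1}=0). \]
In that case the span of the $u_i$ is stable under $\beta$, so it lies in $U_0$. The same equations show that $u_{f-1}$ determines $x$. Thus $\dim_k\ker\varphi\le\dim_kU_0$, and so $s\le c+s_0$. By Lemma \ref{flag}, $\delta(UV)\ge m+c-s\ge m-s_0$.

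\section{Transcendental ratios}

Assume now that neither $U$ nor $V$ has algebraic ratios. Scale both so that they contain $1$. Then each contains an element transcendental over $k$, and both lie in $W=UV$. Replace $L$ by $k(W)$, so that $d=d(W)=\td_kL\ge1$.

We lower $d$ by passing to a generic hyperplane section, a classical device of projective geometry. The point to be checked is that $U$ and $V$ keep their dimensions.

\satz{Lemma} \label{schnitt}
Suppose $d\ge2$. Let $1,w_1,\ldots,w_r$ be a basis of $W$, let $t=(t_1,\ldots,t_r)$ be indeterminates over $L$, and put
\[ \eta=t_1w_1+\cdots+t_rw_r,\qquad k'=k(t,\eta)\subset L'=L(t). \]
\begin{enumerate}
\item $\td_{k'}L'=d-1$ and $\dim_{k'}k'W\le\dim_kW-1$.
\item If $\xi\in L$ is transcendental over $k$, it is transcendental over $k'$.
\item $\dim_{k'}k'U=m$ and $\dim_{k'}k'V=n$.
\end{enumerate}
\end{Satz}

\proof
Let $\partial_j$ be the derivation $\partial/\partial t_j$ of $L'$, which vanishes on $L$. Then $\partial_j\eta=w_j$.

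Let $k\subset K\subset L$ be a field with $\td_kK\le1$. We claim that $\eta$ is transcendental over $K(t)$. The derivation $\partial_j$ preserves $K(t)$, and hence also its algebraic closure in $L'$. So if $\eta$ were algebraic over $K(t)$, every $w_j$ would be. The $t_j$ are indeterminates over $L$, so every $w_j$ would be algebraic over $K$, which contradicts $d\ge2$.

1. The claim for $K=k$ gives the transcendence degree. The definition of $\eta$ is a nontrivial $k'$-linear relation among $1,w_1,\ldots,w_r$.

2. By the claim for $K=k(\xi)$, the elements $\xi,t_1,\ldots,t_r,\eta$ are algebraically independent over $k$.

3. Suppose that a $k$-basis of $U$ becomes dependent over $k'$. Clearing denominators, we find a nonzero polynomial $P(t,Y)$ with coefficients in $U$ such that $P(t,\eta)=0$. Choose one of least degree in $Y$. This degree is positive, since the $t_j$ are indeterminates over $L$. By minimality,
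\[ u=\frac{\partial P}{\partial Y}(t,\eta) \]
is a nonzero element of $k'U$. Applying $\partial_j$ to $P(t,\eta)=0$ gives
\[ uw_j=-\frac{\partial P}{\partial t_j}(t,\eta)\in k'U. \]
Hence $u\,k'W\subset k'U\subset k'W$, and comparing dimensions shows $k'U=k'W$. So multiplication by any element of $V$ maps the nonzero finite-dimensional space $k'U$ into itself. All elements of $V$ are then algebraic over $k'$, contradicting part 2. The argument for $V$ is symmetric.

\satz{Proposition} \label{trans}
If neither $U$ nor $V$ has algebraic ratios, then $\delta(UV)\ge\sigma(m,n)$.
\end{Satz}

\proof
We use induction on $d$, for all base fields of characteristic zero at once.

Let $d=1$. Let $H$ be the stabilizer of $W$, and put $h=[H:k]$, $a=\dim_HHU$ and $b=\dim_HHV$. Then $ha\ge m$ and $hb\ge n$. Also $a,b\ge2$, because $H$ is algebraic over $k$ while $U$ and $V$ each contain $1$ and a transcendental element. By Proposition \ref{kneser},
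\[ \delta(W)=\dim W-2\ge h(a+b-1)-2\ge\sigma(m,n). \]

Let $d\ge2$. By Lemma \ref{schnitt}, the $k'$-subspaces $k'U$ and $k'V$ of $L'$ have dimensions $m$ and $n$, and neither has algebraic ratios. Their product $k'W$ contains $1$ and generates $L'$ over $k'$, so its ratio field has transcendence degree $d-1$. The induction hypothesis gives
\[ \sigma(m,n)\le\dim_{k'}k'W-(d-1)-1\le\dim_kW-d-1=\delta(W). \]

\section{Proof of the main Theorems}

Let $F_f=\Q(2^{1/f})\subset\R$, a field of degree $f$. The logarithms of the primes span a space of infinite dimension over $\Q$, and hence over $F_f$. So do the real algebraic numbers.

We use one elementary upper bound. Let $E\subset\C$ be a finite-dimensional $\Q$-space that contains all the $\theta_i\kappa_j$ and the logarithms of $e$ distinct primes. Then
\begin{equation}\label{upper}
T(\Theta)\le\dim_\Q E-e.
\end{equation}
To see this, extend the logarithms to a basis of $E$. Every element of $\Theta$ is algebraic over the field generated by the exponentials of this basis.

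\satz{Lemma} \label{bsp}
\begin{enumerate}
\item There are real $\theta,\kappa$, with all $\kappa_j$ algebraic, such that $T(\Theta)\le\tau(m,n)$.
\item There are real $\theta,\kappa$, with $\theta_2/\theta_1$ and $\kappa_2/\kappa_1$ transcendental, such that $T(\Theta)\le\sigma(m,n)$.
\end{enumerate}
\end{Satz}

\proof
1. Let $(q,f)$ realize $\tau(m,n)$. Take logarithms of primes $\lambda_1,\ldots,\lambda_q$ that are linearly independent over $F_f$, and put $E=\bigoplus_iF_f\lambda_i$. Since $qf\ge m$ and $f\ge n$, we can choose $\theta$ in $E$ and $\kappa$ in $F_f$. Then (\ref{upper}) gives $T(\Theta)\le qf-q$.

2. Let $(h,a,b)$ realize $\sigma(m,n)$. The number $\xi=\log3/\log2$ is transcendental by the Gelfond--Schneider theorem. Put $P_c=\bigoplus_{0\le i<c}F_h\xi^i$. Choose $\theta$ in $(\log2)P_a$, beginning with $\log2,\log3$, and $\kappa$ in $P_b$, beginning with $1,\xi$. The products lie in $E=(\log2)P_{a+b-1}$, which has dimension $h(a+b-1)$ and contains $\log2$ and $\log3$. Apply (\ref{upper}).

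\proof {\sc of Theorem I}
Parts 1 and 2 are Propositions \ref{alg} and \ref{trans}.

For part 3, we may assume by part 1 that $V$ does not have algebraic ratios. If $U$ has algebraic ratios, part 1 with the roles exchanged and (\ref{tau}) give $\delta(UV)\ge\tau(n,m)\ge m-1$. If not, part 2 and (\ref{sigma}) give the same bound. So
\begin{equation}\label{mminus}
\delta(UV)\ge m-1\quad\mbox{whenever $V$ does not have algebraic ratios},
\end{equation}
and this holds whichever of $m,n$ is larger. For $m\ge n$ we have $m-1\ge\tau(m,n)$ by (\ref{tau}).

For sharpness, note that $W\subset E$ implies $\delta(W)\le\delta(E)$, since adding one basis vector raises $d$ by at most $1$. Let $U$ and $V$ be the spans of $\theta$ and $\kappa$ in Lemma \ref{bsp}. In the first construction take the $\lambda_i$ to be algebraically independent real numbers instead; then $\delta(E)=qf-q=\tau(m,n)$. In the second construction $\delta(E)=h(a+b-1)-2=\sigma(m,n)$.

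\proof {\sc of Theorem II}
Let $U$ and $V$ be the $\Q$-spans of $\theta$ and $\kappa$, and $W=UV$. Apply \ref{schanuel} to a basis of $W$ chosen among the $\theta_i\kappa_j$. This gives
\begin{equation}\label{voll}
\td_\Q\Q(W,\Theta)\ge\dim W.
\end{equation}
Since $\td_\Q\Q(W)\le d(W)+1$, we obtain
\begin{equation}\label{lower}
T(\Theta)\ge\dim W-\td_\Q\Q(W)\ge\delta(W).
\end{equation}

1. The lower bound follows from (\ref{lower}) and Theorem I.3. It remains to realize each integer $r$ with $\tau(m,n)\le r\le mn$.

Suppose first that $m\le r\le mn$. Write $r=g_1+\cdots+g_m$ with $1\le g_i\le n$, and put
\[ \beta=2^{1/r},\qquad\theta_i=\beta^{g_1+\cdots+g_{i-1}},\qquad\kappa_j=\beta^{j-1}. \]
Within each tuple the exponents are distinct and smaller than $r$, so both tuples are linearly independent. The products include $1,\beta,\ldots,\beta^{r-1}$, so $W=F_r$. By (\ref{upper}) and (\ref{lower}), $T(\Theta)=r$.

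Suppose now that $\tau(m,n)\le r<m$, and let $(q,f)$ realize $\tau(m,n)$. Then $q(f-1)\le r<m\le qf$. So $r=qf-e$ with $1\le e\le q$, and $m=m_1+\cdots+m_q$ with all $m_i\in\{f-1,f\}$. Choose real numbers $\lambda_1,\ldots,\lambda_q$, linearly independent over $F_f$, of which $e$ are logarithms of primes and the others are algebraic. With $\beta=2^{1/f}$, let $\theta$ consist of the numbers $\beta^a\lambda_i$ for $0\le a<m_i$, and let $\kappa_j=\beta^{j-1}$. As $m_i+n-1\ge f$, we have $W=\bigoplus_iF_f\lambda_i$. Thus $\dim W=qf$ and $\td_\Q\Q(W)\le e$. By (\ref{upper}) and (\ref{lower}), $T(\Theta)=qf-e=r$.

\vspace{2mm}

2. Clearly $\dim W\ge\max(m,n)$, so (\ref{voll}) gives the second bound. It is attained when $\theta$ and $\kappa$ are chosen in $F_f$ with $f=\max(m,n)$, by (\ref{upper}).

For the first bound there are three cases.
\begin{itemize}
\item If $U$ has algebraic ratios, then $T(\Theta)\ge\tau(n,m)$ by (\ref{lower}) and Theorem I.1.
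\item If $V$ has algebraic ratios, then $\Q(\theta,W)$ is algebraic over $\Q(\theta,\kappa_1)$. So (\ref{voll}) gives $T(\theta\cup\Theta)\ge\dim W-1\ge\max(m,n)-1$.
\item Otherwise $T(\Theta)\ge\sigma(m,n)\ge\max(m,n)-1$, by (\ref{lower}), Theorem I.2 and (\ref{sigma}).
\end{itemize}
By (\ref{tau}), $\max(m,n)-1\ge\tau(n,m)$, so the bound holds in all cases. It is attained by Lemma \ref{bsp}.1 with the roles of $\theta$ and $\kappa$ exchanged, since $\theta$ is then algebraic.

\vspace{2mm}

3. Combine (\ref{lower}), Theorem I.2 and Lemma \ref{bsp}.2.

\vspace{2mm}

4. By (\ref{lower}), $\delta(W)\le m-e\le m-2$. So (\ref{mminus}) shows that $V$ has algebraic ratios, that is, $F$ is a number field. Proposition \ref{stab} then gives $s_0\ge e$.

\begin{appendix}

\section{Other exponential functions}

Since Theorem I holds in any field of characteristic zero, it also settles the corresponding problems for power series and for $p$-adic numbers. The first of these results is unconditional.

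\satz{Proposition}
Let $m\ge n\ge2$. Let $\theta\in(z\C[[z]])^m$ and $\kappa\in\C[[z]]^n$ each be linearly independent over $\Q$. Then
\[ \td_\C\C(\Theta)\ge\tau(m,n)+1, \]
and equality occurs for all $m,n$.
\end{Satz}

\proof
Ax's theorem \cite{Ax} states that $\td_\C\C(w_1,\ldots,w_r,e^{w_1},\ldots,e^{w_r})\ge r+1$ for $\Q$-linearly independent $w_1,\ldots,w_r\in z\C[[z]]$. Apply it to a basis of $W=UV$ chosen among the products, where $U,V$ are the $\Q$-spans of $\theta,\kappa$. Since $\td_\C\C(W)\le\td_\Q\Q(W)\le d(W)+1$, we get $\td_\C\C(\Theta)\ge\delta(W)+1$. Theorem I.3, with $k=\Q$ and $L=\C((z))$, gives the bound.

For equality, use the construction of Lemma \ref{bsp}.1 with $\lambda_j=\log(1+jz)$ for $j=1,\ldots,q$. These series are linearly independent over $\C$. All elements of $\Theta$ are algebraic over the field generated over $\C$ by $z$ and the $q(f-1)$ series $\exp(2^{a/f}\lambda_j)$, $1\le a<f$.

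\vspace{2mm}

The $p$-adic form of Schanuel's inequality is statement \ref{schanuel} for $z_i\in\C_p$ with $|z_i|<p^{-1/(p-1)}$. According to \cite{Bl}, OpenAI has announced a proof of this as well.

\satz{Proposition}
If the $p$-adic form of Schanuel's inequality holds, then Theorem II holds for tuples in $\C_p$ with all $|\theta_i\kappa_j|<p^{-1/(p-1)}$. The extremal tuples are now taken in $\C_p$.
\end{Satz}

\proof
The proofs of the lower bounds and of part 4 are unchanged. In the constructions, let $2^{1/f}$ be any root in $\C_p$, use the $p$-adic logarithms of the primes different from $p$, and take two of these in place of $\log2$ and $\log3$. These logarithms are linearly independent over $\Q$, and the assumed inequality shows that the quotient of two of them is transcendental. Finally, multiply $\theta$ and the basis of $E$ by a large power of $p$, so that all exponentials converge. This changes none of the $\Q$-spans.

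\end{appendix}

\begin{thebibliography}{BKW}

\bibitem[Ax]{Ax} J.\@ Ax: On Schanuel's conjectures. Ann.\@ of Math.\@ 93 (1971), 252--268.

\bibitem[BKW]{BKW} M.\@ Bays, J.\@ Kirby, A.\@ J.\@ Wilkie: A Schanuel property for exponentially transcendental powers. Bull.\@ London Math.\@ Soc.\@ 42 (2010), 917--922.

\bibitem[Bl]{Bl} A.\@ Bleybel: Varying-prime rigidity for $p$-adic exponentials and abelian formal groups. arXiv:2612.39936.

\bibitem[Di]{Di} G.\@ Diaz: Grands degr\'es de transcendance pour des familles d'exponentielles. J.\@ Number Theory 31 (1989), 1--23.

\bibitem[Ei]{Ei} D.\@ Eisenbud: Linear sections of determinantal varieties. Amer.\@ J.\@ Math.\@ 110 (1988), 541--575.

\bibitem[EKL]{EKL} S.\@ Eliahou, M.\@ Kervaire, C.\@ Lecouvey: On the product of vector spaces in a commutative field extension. J.\@ Number Theory 129 (2009), 339--348.

\bibitem[Fe]{Fe} P.\@ Feng: Arithmetic tensor geometry and the cost of sharing information. arXiv:2612.21913.

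\bibitem[HLX]{HLX} X.-D.\@ Hou, K.\@ H.\@ Leung, Q.\@ Xiang: A generalization of an addition theorem of Kneser. J.\@ Number Theory 97 (2002), 1--9.

\bibitem[La]{La} W.\@ M.\@ Lawton: Joint distribution of leftmost digits in positional notation and Schanuel's conjecture. arXiv:2603.03110, revised version.

\bibitem[LN]{LN} Yu.\@ V.\@ Nesterenko, P.\@ Philippon (eds.): Introduction to algebraic independence theory. Lecture Notes in Mathematics 1752, Springer, 2001.

\bibitem[Ma]{Ma} H.\@ Massold: Transcendence degrees of fields generated by exponentials of products. arXiv:2506.01123.

\bibitem[OA]{OA} OpenAI: Manuscript on Schanuel's conjecture, with a Lean formalization. Announced 12 December 2026.

\bibitem[Ph]{Ph} P.\@ Philippon: Crit\`eres pour l'ind\'ependance alg\'ebrique. Publ.\@ Math.\@ IH\'ES 64 (1986), 5--52.

\bibitem[Wa]{Wa} G.\@ Warner: The Exponential World. arXiv:2105.05809.

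\end{thebibliography}
\end{document}
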